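\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\title{\textbf{On Full Reeh-Schlieder States in Locally Covariant Quantum Field Theory}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newenvironment{proof*}{\smallskip\par\noindent\emph{Proof. }
 \ignorespaces}{\hfill$\Box$\smallskip\par\ignorespaces}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Sfin}{S^{\mathrm{fin}}}

\begin{document}
\maketitle

\begin{abstract}
We consider a causal locally covariant quantum field theory which satisfies the time-slice axiom and has a Reeh-Schlieder state on one spacetime. We prove that its state space contains states with the full Reeh-Schlieder property on every deformation of that spacetime. If the theory is additive, such states are norm dense on spacetimes of any topology. The state space need only be locally quasi-equivalent and closed under operations, and we show by counterexamples that neither condition can be dropped. We also treat two smaller classes of physical states. The full Reeh-Schlieder property is generic among states of locally finite energy, when deformations preserve these, and among states of possibly interacting fields with a microlocal spectrum condition, under short-distance assumptions.
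\end{abstract}

\section{Introduction}

The vacuum of a quantum field theory in Minkowski spacetime is a cyclic vector for the observables of every open region, however small. This theorem of Reeh and Schlieder (\cite{Reeh+}) shows that the vacuum is strongly entangled, and it underlies the use of modular theory in quantum field theory. We call a state with the same property a full Reeh-Schlieder state. In curved spacetime the property has been established for free fields in stationary spacetimes (\cite{Verch,Strohmaier}) and for analytic states in analytic spacetimes (\cite{Strohmaier+,Strohmaier+2}). Analytic states of the free scalar field were constructed in \cite{Gerard+}.

For general theories and smooth metrics the best results we know are those of Sanders (\cite{Sanders1}, see also \cite{Dappiaggi,Fewster}). He starts from a full Reeh-Schlieder state on a spacetime $M_1$ and deforms $M_1$ into $M_2$. This gives a state in the physical state space of $M_2$ which has the Reeh-Schlieder property for one prescribed region. To treat all regions at once he assumes that the Cauchy surfaces are non-compact and that the state space is maximal, i.e.\ that it contains every state which is locally quasi-equivalent to one of its members. It was left open whether a given state space contains a full Reeh-Schlieder state, and whether deformation alone can produce one.

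In this paper we answer both questions. We remove the assumptions of maximality and non-compactness. For additive theories we also remove every relation between the topologies of the two spacetimes, and we show that \emph{each} state is turned into a full Reeh-Schlieder state by a generic unitary operation, which may be arbitrarily close to the identity. Besides causality and the time-slice axiom, this uses that the state space is locally quasi-equivalent and closed under operations, as is also assumed in \cite{Sanders1}. We show that the conclusion is false without either of these two properties. In particular there are full Reeh-Schlieder states on a spacetime $M_1$ which lose this property under every deformation of $M_1$ into a certain $M_2$.

Classes of states that are defined by ultraviolet regularity are usually not closed under all operations from a $C^*$-algebra. We therefore prove two further theorems, which stay inside such classes. One concerns states of locally finite energy in a general locally covariant theory. The other concerns quantum fields with a microlocal spectrum condition and uses no field equation, no analyticity and no reference spacetime.

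Like Sanders we rely on a Baire category argument, an idea which goes back to Dixmier and Mar\'echal (\cite{Dixmier+}). We apply it to spaces whose points all define physical states, rather than to the whole Hilbert space, so the work lies in proving density in these spaces.

Section \ref{LCQFTsection} fixes the framework. In section \ref{deformationsection} we use spacetime deformation to determine the structure of the local von Neumann algebras. Section \ref{RSsection} contains the main theorem and the counterexamples. Sections \ref{energysection} and \ref{microsection} deal with finite energy and with the microlocal spectrum condition. The free scalar field serves as an example in section \ref{freesection}, and section \ref{conclusions} discusses what remains open.

\section{Locally covariant quantum field theory}\label{LCQFTsection}

We use the framework of \cite{Brunetti+} in the form given in \cite{Sanders1}. A \emph{spacetime} is a connected, four-dimensional, oriented and time-oriented globally hyperbolic Lorentzian manifold. A \emph{cc-region} is a non-empty, open, connected and causally convex subset $O$. It is \emph{bounded} if its closure is compact, and its causal complement is $O^{\perp}:=M\setminus\overline{J(O)}$. The bounded cc-regions form a base of the topology, and every compact set lies in one of them. A \emph{morphism} is an isometric embedding onto a cc-region which preserves both orientations.

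A morphism is \emph{Cauchy} if its image contains a Cauchy surface. A \emph{chain} is a finite sequence of Cauchy morphisms, each pointing in either direction, and two spacetimes are \emph{linked} if a chain joins them. Two spacetimes are linked iff their Cauchy surfaces are diffeomorphic as oriented manifolds, and every morphism whose domain has compact Cauchy surfaces is Cauchy (\cite{Fulling+} and \cite{Fewster+} propositions 2.3 and 2.4).

\begin{definition}
A \emph{locally covariant quantum field theory} $\mathbf{A}$ is a covariant functor $M\mapsto\A_M$, $\Psi\mapsto\alpha_{\Psi}$ from spacetimes to unital $C^*$-algebras with injective unital $^*$-homomorphisms.

A \emph{convex state space} $\mathbf{S}$ assigns to each $M$ a non-empty convex set $S_M$ of states on $\A_M$, such that $\alpha_{\Psi}^*(S_{M'})\subset S_M$ for all morphisms $\Psi:M\to M'$. It is a \emph{state space} if it is also \emph{closed under operations}, i.e.\ $\omega_A:=\omega(A^*\cdot A)/\omega(A^*A)\in S_M$ whenever $\omega\in S_M$, $A\in\A_M$ and $\omega(A^*A)\neq0$.
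\end{definition}
For a cc-region $O\subset M$ we regard $\A_O$ as a subalgebra of $\A_M$. We write $(\pi_{\omega},\Hi_{\omega},\Omega_{\omega})$ for the GNS-triple of a state $\omega$ and $[\,\cdot\,]$ for the closed linear span of a set of vectors.

\begin{definition}
The theory $\mathbf{A}$ is \emph{causal} if $\A_O$ and $\A_{U}$ commute whenever $U\subset O^{\perp}$. It is \emph{additive} if $\A_M$ is generated by the $\A_{O_i}$ for every cover of $M$ by cc-regions $O_i$.

The pair $\mathbf{A},\mathbf{S}$ satisfies the \emph{time-slice axiom} if for each Cauchy morphism $\Psi:M\to M'$ the map $\alpha_{\Psi}$ is an isomorphism and $\alpha_{\Psi}^*(S_{M'})=S_M$.

We call $\mathbf{S}$ \emph{locally quasi-equivalent} if $\pi_{\omega}$ and $\pi_{\omega'}$ are quasi-equivalent on $\A_O$ for all $M$, all $\omega,\omega'\in S_M$ and all bounded cc-regions $O\subset M$.
\end{definition}
Under the time-slice axiom a chain from $M_2$ to $M_1$ induces an isomorphism $\alpha:\A_{M_2}\to\A_{M_1}$ with $\alpha^*(S_{M_1})=S_{M_2}$. We call $\omega\circ\alpha$ a \emph{deformation} of the state $\omega$.

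\begin{definition}
A state $\omega$ on $\A_M$ is a \emph{Reeh-Schlieder state for} a cc-region $O$ if $[\pi_{\omega}(\A_O)\Omega_{\omega}]=\Hi_{\omega}$. It is a \emph{full Reeh-Schlieder state} if this holds for all cc-regions in $M$.
\end{definition}
The condition for $O$ can be written as
\begin{equation}\label{criterion}
\inf_{A\in\A_O}\omega\big((C-A)^*(C-A)\big)=0\qquad\mbox{for all }C\in\A_M.
\end{equation}
Hence, if a convex combination of states with positive weights is a Reeh-Schlieder state for $O$, then so is each of these states.

\section{Spacetime deformation}\label{deformationsection}

We take the following result from Sanders (\cite{Sanders1} proposition 3.4). It is stated there for bounded regions with non-empty causal complement, and every cc-region contains one of those.

\begin{proposition}\label{deformation}
Assume the time-slice axiom, let $M_1$ and $M_2$ be linked and let $O\subset M_2$ be a cc-region. Then there are a cc-region $U\subset M_1$ and a chain whose isomorphism $\alpha:\A_{M_2}\to\A_{M_1}$ satisfies $\A_U\subset\alpha(\A_O)$.
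\end{proposition}

In order to compare spacetimes of different topology we will deform only small pieces of them. We call a bounded cc-region \emph{small} if its closure lies in a cc-region whose Cauchy surfaces are diffeomorphic to $\RR^3$. The Cauchy development of a coordinate ball in a spacelike Cauchy surface is a region of the latter kind. Hence the small regions form a base of the topology. A cc-region inside a small region is again small.

For the rest of this section $\mathbf{A}$ is causal, $\mathbf{S}$ is a locally quasi-equivalent state space, the time-slice axiom holds and $\omega_1\in S_{M_1}$ is a full Reeh-Schlieder state on some spacetime $M_1$. We fix an arbitrary spacetime $M$ and a state $\omega\in S_M$ and we write $\R_V:=\pi_{\omega}(\A_V)''$.

\begin{lemma}\label{standard}
If $O\subset V$ are small regions in $M$, then $\R_V$ has a faithful normal representation on a Hilbert space $\mathcal{K}$ with a vector $\eta$ which is cyclic and separating for both $\R_O$ and $\R_V$.
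\end{lemma}
\begin{proof*}
Choose cc-regions $N\subset M$ and $N_1\subset M_1$ with Cauchy surfaces $\RR^3$ such that $\overline{V}\subset N$ and $N_1^{\perp}\neq\emptyset$. The spacetimes $N$ and $N_1$ are linked. Let $\alpha:\A_N\to\A_{N_1}$ and $U\subset N_1$ be given by proposition \ref{deformation} and set $\varphi:=\omega_1\circ\alpha\in S_N$. The vector $\eta:=\Omega_{\omega_1}$ in $\mathcal{K}:=\Hi_{\omega_1}$ is cyclic for $\A_U\subset\alpha(\A_O)$, so $(\pi_{\omega_1}\circ\alpha,\mathcal{K},\eta)$ is the GNS-triple of $\varphi$. It is also cyclic for a cc-region in $N_1^{\perp}$, so by causality it is separating for $\pi_{\varphi}(\A_N)''$.

It remains to show that $\pi_{\omega}$ and $\pi_{\varphi}$ are quasi-equivalent on $\A_V$. A unit vector $\psi\in\pi_{\omega}(\A_M)\Omega_{\omega}$ defines a state in $S_M$, whose restriction to $\A_N$ lies in $S_N$. The GNS-representation of this restriction is the subrepresentation of $\pi_{\omega}|_{\A_N}$ on $[\pi_{\omega}(\A_N)\psi]$. Because $V$ is bounded in $N$, it is quasi-equivalent to $\pi_{\varphi}$ on $\A_V$. These subspaces span $\Hi_{\omega}$, so the same holds for $\pi_{\omega}$.
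\end{proof*}

We will combine this with a lemma of Kadison (\cite{Kadison}, see also \cite{Baumgartel+} proposition 5.5.3): if a finite von Neumann algebra and a von Neumann subalgebra have a common cyclic and separating vector, then they are equal.

\begin{lemma}\label{structure}
${}$
\begin{enumerate}
\item If $O\subset V$ are small regions and $\psi\in\Hi_{\omega}$, then $[\R_V\psi]=[\R_O\psi']$ for some $\psi'\in\Hi_{\omega}$.
\item There is a projection $z$ such that for every small region $V$ the following hold: $z$ is in the centre of $\R_V$, the algebra $\R_Vz$ does not depend on $V$, and $\R_V(I-z)$ is properly infinite or zero.
\end{enumerate}
\end{lemma}
\begin{proof*}
Let $\mathcal{K}$ and $\eta$ be as in lemma \ref{standard}. As $\eta$ is separating, every normal state of $\R_V$ is a vector state in $\mathcal{K}$ (\cite{Kadison+} theorem 7.2.3). The representation of $\R_V$ on $[\R_V\psi]$ is therefore unitarily equivalent to the one on $e\mathcal{K}$ for some projection $e$ commuting with $\R_V$. Now $[\R_Oe\eta]=e\mathcal{K}$, which proves the first item.

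For a small region $V$ let $z_V$ be the largest central projection for which $\R_Vz_V$ is finite, so that $\R_V(I-z_V)$ is properly infinite or zero. For $O\subset V$ we apply Kadison's lemma on $z_V\mathcal{K}$ to the vector $z_V\eta$ and find
\begin{equation}\label{finitepart}
\R_Oz_V=\R_Vz_V.
\end{equation}
This holds for two causally disjoint choices of $O$, so $\R_Vz_V$ is commutative. Multiplication by $z_V$ is thus a $^*$-homomorphism from $\R_O(I-z_O)$ into a commutative algebra. A properly infinite algebra admits no such map except zero, so $z_V\le z_O$.

For the converse inequality we work on $\mathcal{K}$. The algebra $\R_Oz_O$ is commutative, because $O$ is small too. It has the cyclic vector $z_O\eta$, so it is maximal abelian on $z_O\mathcal{K}$. It therefore contains $\R_V'z_O$, which must then be commutative. If $c$ is the central support of $z_O$ in $\R_V$, then $\R_V'z_O$ is isomorphic to $\R_V'c$, and this is anti-isomorphic to $\R_Vc$ by Tomita's theorem. Hence $\R_Vc$ is commutative and $z_O\le c\le z_V$.

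We conclude that $z_O=z_V$. Two small regions that intersect contain a common small region and $M$ is connected, so $z:=z_V$ is independent of $V$. By equation (\ref{finitepart}) so is $\R_Vz$.
\end{proof*}

\section{The full Reeh-Schlieder property}\label{RSsection}

Let $\B_M\subset\A_M$ be the $C^*$-algebra generated by the algebras of all small regions. We call a state $\omega$ \emph{locally generated} if $\Omega_{\omega}$ is cyclic for the algebra generated by some countable family of small regions. In an additive theory $\B_M=\A_M$ and every state is locally generated. Our main result is the following.

\begin{theorem}\label{main}
Let $\mathbf{A}$ be a causal locally covariant quantum field theory with a locally quasi-equivalent state space $\mathbf{S}$, satisfying the time-slice axiom. Suppose that $S_{M_1}$ contains a full Reeh-Schlieder state for one spacetime $M_1$. Then for every spacetime $M$ and every $\omega\in S_M$ the following are equivalent:
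\begin{enumerate}
\item $\omega$ is locally generated,
\item $\omega_u$ is a full Reeh-Schlieder state for some unitary $u\in\B_M$,
\item the unitaries $u\in\B_M$ for which $\omega_u$ is a full Reeh-Schlieder state form a dense $G_{\delta}$ in the unitary group of $\B_M$, with the norm topology.
\end{enumerate}
\end{theorem}
\begin{proof*}
We drop the subscript $\omega$ from the GNS-triple. The GNS-triple of $\omega_u$ is $(\pi,\Hi,\pi(u)\Omega)$. The third statement clearly implies the second. The second implies the first, because $u$ lies in the $C^*$-algebra generated by countably many small regions.

Now assume the first statement. Let $\mathcal{V}$ be a countable family of small regions which contains a base of the topology and generates an algebra for which $\Omega$ is cyclic. By iterating the first item of lemma \ref{structure} we find a countable set $\mathcal{X}\subset\Hi$ with $\Omega\in\mathcal{X}$ such that $[\R_V\mathcal{X}]=[\R_O\mathcal{X}]$ for all $O\subset V$ in $\mathcal{V}$. As $M$ is connected, this subspace is the same for all members of $\mathcal{V}$. It is then invariant under all their algebras and it contains $\Omega$, so
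\begin{equation}\label{generators}
[\R_O\mathcal{X}]=\Hi,\qquad O\in\mathcal{V}.
\end{equation}

Let $z$ be as in lemma \ref{structure}. For $O\in\mathcal{V}$, $v\in\mathcal{X}$ and $n\in\NN$ we consider the open set
\[
\mathcal{G}_{O,v,n}:=\left\{u\in\B_M\mbox{ unitary}\ \big|\ \|A\pi(u)\Omega-(I-z)v\|<1/n\mbox{ for some }A\in\R_O\right\}.
\]
We claim that it is dense. Let $u$ be any unitary in $\B_M$. The vector $\xi:=\pi(u)\Omega$ is cyclic for $\B_M$, so there is a $C\in\B_M$ with $\|\pi(C)\xi-v\|<\frac{1}{2n}$. By lemma \ref{structure} there are partial isometries $Y_k\in\R_O$ with $Y_k^*Y_k=I-z$ and mutually orthogonal ranges, and then $Y_k^*\xi\to0$. (Partial isometries are used to a similar effect in \cite{Halvorson+}.) The operators
\[
T_k:=Y_k\pi(C)-\pi(C)^*Y_k^*\in\pi(\B_M)''
\]
are skew-adjoint, have norm at most $2\|C\|$ and satisfy
\[
Y_k^*T_k\xi=(I-z)\pi(C)\xi-Y_k^*\pi(C)^*Y_k^*\xi.
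\]
For $\epsilon>0$ and any skew-adjoint $T\in\B_M$ with $\|T\|\le2\|C\|$ we have $\|e^{\epsilon T}-I-\epsilon T\|\le2\epsilon^2\|C\|^2$, and hence
\[
\left\|\epsilon^{-1}Y_k^*\pi(e^{\epsilon T})\xi-(I-z)\pi(C)\xi\right\|
\le2\epsilon\|C\|^2+(\epsilon^{-1}+\|C\|)\|Y_k^*\xi\|+\|(\pi(T)-T_k)\xi\|.
\]
We first take $\epsilon$ small, then $k$ large, and finally we choose $T$ by Kaplansky's density theorem, so that each of the three terms is less than $\frac{1}{6n}$. Then $e^{\epsilon T}u\in\mathcal{G}_{O,v,n}$ and $\|e^{\epsilon T}u-u\|\le2\epsilon\|C\|$. Since $\epsilon$ can be arbitrarily small, the claim follows.

The unitary group is a complete metric space, so the intersection of all the $\mathcal{G}_{O,v,n}$ is a dense $G_{\delta}$. It contains every $u$ for which $\omega_u$ is a full Reeh-Schlieder state. Conversely, let $u$ be in the intersection, $\xi:=\pi(u)\Omega$ and $O\in\mathcal{V}$. Then $[\R_O\xi]$ contains $(I-z)\mathcal{X}$, and hence $(I-z)\Hi$ by equation (\ref{generators}). By lemma \ref{structure} the projection $z$ is central in $\pi(\B_M)''$ and $\pi(\B_M)''z=\R_Oz$, so $[\R_O\xi]$ also contains $[z\pi(\B_M)\xi]=z\Hi$. Thus $\xi$ is cyclic for $\R_O$. Every cc-region contains some $O\in\mathcal{V}$, so $\omega_u$ is a full Reeh-Schlieder state.
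\end{proof*}

\begin{corollary}\label{existence}
Under the assumptions of theorem \ref{main}:
\begin{enumerate}
\item if $M$ is linked to $M_1$, then $S_M$ contains a full Reeh-Schlieder state,
\item if $\mathbf{A}$ is additive, then on every spacetime $M$ each $\omega\in S_M$ is a norm limit of full Reeh-Schlieder states in $S_M$ which have the same GNS-representation as $\omega$.
\end{enumerate}
\end{corollary}
\begin{proof*}
For the first item, proposition \ref{deformation} gives a state in $S_M$ which is a Reeh-Schlieder state for one small region, and this state is locally generated. For the second item we note that $\omega_u\in S_M$ and $\|\omega_u-\omega\|\le2\|u-I\|$.
\end{proof*}
The first item is theorem 4.3 of \cite{Sanders1} without maximality and non-compactness. (If $\omega_1$ is pure, maximality can also be removed from that theorem by Kadison's transitivity theorem.) By the second item the Reeh-Schlieder theorem in Minkowski spacetime suffices for all topologies. Additivity cannot simply be omitted there. Indeed, let $\A_M$ be the $2\times2$ matrices if $M$ has compact Cauchy surfaces and $\mathbb{C}$ otherwise, and admit all states. Then the other assumptions hold, but there is no full Reeh-Schlieder state on a spatially compact spacetime. (See \cite{Fewster+} for theories of this kind.)

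We now show that both conditions on $\mathbf{S}$ are needed, even for linked spacetimes. Our examples are built on the manifold $G(M)$ of inextendible, unparametrised null geodesics of $M$ (see \cite{Low}), which can be identified with the unit sphere bundle of a spacelike Cauchy surface. A causal curve meets a causally convex set in an interval. A morphism $M\to M'$ therefore induces a smooth open embedding $G(M)\to G(M')$, which is onto for Cauchy morphisms. For a cc-region $O\subset M$ this identifies $G(O)$ with the set of geodesics that meet $O$, so causally disjoint regions give disjoint sets. The geodesics through a point $p$ form an embedded two-sphere $\Sigma_p$, the \emph{sky} of $p$. Every neighbourhood of $\Sigma_p$ contains $G(O)$ for some cc-region $O\ni p$.

Let $M_1$ and $M_2$ be the ultrastatic spacetimes $\RR\times S^3$, where $S^3$ has the unit round metric for $M_1$, and a metric containing an isometric copy of the unit cylinder $[-4,4]\times S^2$ for $M_2$. These spacetimes are linked.

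\begin{lemma}\label{skies}
There are compact sets $K_i\subset G(M_1)$, $i\in\NN$, none of which contains a sky, with the following property. For every homeomorphism $\beta:G(M_2)\to G(M_1)$ there is a cc-region $O\subset M_2$ such that $\beta(G(O))\subset K_i$ for infinitely many $i$.
\end{lemma}
\begin{proof*}
The null geodesics of $M_1$ are the curves $t\mapsto(t,x\cos t+y\sin t)$ with $x,y\in\RR^4$ orthonormal. Hence two skies of $M_1$ that share more than one geodesic are equal. In $M_2$ we fix $n\in S^2$ and consider the points $p=(0,(0,n))$ and $p'=(\pi,(0,-n))$. Their skies share the geodesics that come from half great circles of $\{0\}\times S^2$. They are not equal, because the geodesic from $p$ along the cylinder misses $p'$.

If $\beta(\Sigma_p)$ contains a sky of $M_1$, then it equals that sky, by invariance of domain. The same holds for $p'$. By the previous paragraph at least one of $\beta(\Sigma_p)$ and $\beta(\Sigma_{p'})$ therefore contains no sky. Call this set $L$, and fix a metric on the compact manifold $G(M_1)$. The function $q\mapsto\max_{\gamma\in\Sigma_q}\mathrm{dist}(\gamma,L)$ on $M_1$ is continuous, positive and periodic in time, so it has a positive minimum. Thus some neighbourhood of $L$ contains no sky.

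Now fix a countable base of $G(M_1)$. Let $(K_i)$ list all closures of finite unions of base sets which contain no sky, each infinitely often. One of these sets contains $L$ in its interior, and the lemma follows.
\end{proof*}

\begin{theorem}\label{counter}
For each of the following two properties there is a causal locally covariant quantum field theory with a convex state space $\mathbf{S}$, satisfying the time-slice axiom and having that property, such that $S_{M_1}$ contains a full Reeh-Schlieder state and $S_{M_2}$ does not:
\begin{enumerate}
\item $\mathbf{S}$ is closed under operations,
\item $\mathbf{S}$ is locally quasi-equivalent.
\end{enumerate}
\end{theorem}
\begin{proof*}
For the first property we let $\A_M$ be the commutative algebra of continuous functions on the compact space $\{0,1\}^{G(M)\times\NN}$. The embeddings $G(M)\to G(M')$ make this a causal theory in which Cauchy morphisms induce isomorphisms. For $x\in\{0,1\}^{\NN}$ we define $j(x)\in\{0,1\}^{G(M_1)\times\NN}$ by $j(x)(\gamma,i):=x_i$ if $\gamma\notin K_i$ and $j(x)(\gamma,i):=0$ otherwise. We set $\omega_1(A):=\int A(j(x))\,dx$, where $dx$ is the uniform product measure. For a cc-region $O\subset M_1$ none of the sets $G(O)\setminus K_i$ is empty, so the functions $A\circ j$ with $A\in\A_O$ include all coordinates $x_i$. They are therefore dense in $L^2(dx)$ and $\omega_1$ is a full Reeh-Schlieder state.

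If $M$ is linked to $M_1$ we let $S_M$ be the convex hull of all deformations of the states $(\omega_1)_B$, $B\in\A_{M_1}$. Otherwise we let $S_M$ consist of all states. Every morphism whose domain is linked to $M_1$ is Cauchy, so $\mathbf{S}$ is a state space and the time-slice axiom holds.

By the remark following equation (\ref{criterion}) it suffices to show that no deformation $(\omega_1)_B\circ\alpha$ is a full Reeh-Schlieder state on $M_2$. The chain that defines $\alpha$ induces a homeomorphism $\beta$, and we take $O$ as in lemma \ref{skies}. The state $(\omega_1)_B$ is given by a measure $f\,dx$ with $f\ge0$ continuous and non-zero, so $f\ge c>0$ on a cylinder set $Z$. Choose $i$ such that $\beta(G(O))\subset K_i$ and $Z$ does not restrict $x_i$. For $A\in\A_O$ the function $\alpha(A)\circ j$ does not depend on $x_i$, so
\[
\int|x_i-\alpha(A)(j(x))|^2f(x)\,dx\ge\frac{c}{4}\int_Zdx.
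\]
Thus condition (\ref{criterion}) fails.

For the second property we write $\F(U)$ for the symmetric Fock space over the square-integrable half-densities on a measurable subset $U$ of a manifold. It factorises as a tensor product over disjoint unions. We let $\A_M$ be the algebra of all bounded operators on $\F(G(M)\times\NN)$, with morphisms acting by $A\mapsto A\otimes I$. Again the theory is causal and Cauchy morphisms induce isomorphisms. We abbreviate $G:=G(M_1)$ and identify $\F(G\times\NN)$ with the infinite tensor product of copies of $\F(G)$ along the Fock vacuum $\Omega$.

Fix $i$. Choose a unit vector $w\in\F(G\setminus K_i)$ orthogonal to the vacuum and let $e_i$ be the projection of $\F(G)$ onto $\F(K_i)\otimes w$. We claim that a dense set of vectors in $\ker e_i$ is cyclic in $\F(G)$ for the operators on $\F(G(O))$, for all cc-regions $O\subset M_1$ at once. Given $O$, the open set $G(O)\setminus K_i$ is not empty, so there are isometries $Y_k$ with mutually orthogonal ranges on the factor $\F(G(O)\setminus K_i)$. Then $Y_k^*\to0$ strongly and $\|e_iY_k\|=\|Y_k^*w\|\to0$. For $\xi\in\ker e_i$, $v\in\F(G)$ and $\epsilon>0$ the vectors
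\[
\xi^{(k)}:=\xi+\epsilon(I-e_i)Y_kv\in\ker e_i
\]
lie within $\epsilon\|v\|$ of $\xi$ and satisfy $\epsilon^{-1}Y_k^*\xi^{(k)}\to v$. The vectors in $\ker e_i$ which some operator on $\F(G(O))$ maps to within $1/n$ of $v$ thus form a dense open set. As $\F(G)$ is separable, Baire's theorem proves the claim.

Since $\Omega\in\ker e_i$, we can choose such a cyclic unit vector $\xi_i\in\ker e_i$ with $\|\xi_i-\Omega\|\le2^{-i}$. Let $\omega_1$ be the vector state of $\xi:=\bigotimes_i\xi_i$. For any cc-region $O\subset M_1$ the space $[\A_O\xi]$ contains all vectors $v_1\otimes\cdots\otimes v_n\otimes\xi_{n+1}\otimes\xi_{n+2}\otimes\cdots$, so $\omega_1$ is a full Reeh-Schlieder state.

If $M$ is linked to $M_1$ we let $S_M$ be the convex hull of the deformations of $\omega_1$, and otherwise we take all normal states. As before this is a convex state space and the time-slice axiom holds. It is locally quasi-equivalent, because all its states are normal and all local algebras are factors. Finally, for any chain from $M_2$ to $M_1$ we take $O$ and $i$ as in lemma \ref{skies}. The non-zero projection $e_i$, acting on the $i$th factor, commutes with $\alpha(\A_O)$ and annihilates $\xi$. Hence $\omega_1\circ\alpha$ is not a Reeh-Schlieder state for $O$, and $S_{M_2}$ contains no full Reeh-Schlieder state.
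\end{proof*}

\section{States of locally finite energy}\label{energysection}

By theorem \ref{counter}, a class of states that is not closed under operations needs some other property in its place. We now show that finiteness of the local energy is such a property.

Let $\mathbf{A}$ be additive and let $M_1$ now be a stationary spacetime with time translations $\tau_t$. Let $\pi$ be a representation of $\A_{M_1}$ on a separable Hilbert space $\Hi$ in which the $\tau_t$ are implemented by $e^{itH}$ with $H\ge0$. We assume that for every cc-region $O$ the algebras $\pi(\A_{\tau_t(O)})$, $t\in\RR$, together act irreducibly. These are the usual assumptions of the Reeh-Schlieder theorem in a stationary spacetime. For an irreducible vacuum representation in Minkowski spacetime the last one is a theorem of Borchers (\cite{Borchers1}).

Following \cite{Fredenhagen+2} we measure observables by the seminorms $\|A\|_k:=\|(I+H)^{-k}\pi(A)(I+H)^{-k}\|$. For a linear functional $\varphi$, a bounded cc-region $O$ and an integer $k\ge0$ we set
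\[
q_{O,k}(\varphi):=\sup\left\{|\varphi(A)|\ \big|\ A\in\A_O,\ \|A\|_k\le1\right\}.
\]
These quantities are finite for the vector states from the Fr\'echet space $C^{\infty}(H):=\bigcap_k\mathrm{dom}(H^k)$.

\begin{definition}
A state on $\A_{M_1}$ has \emph{locally finite energy} if it is a limit, with respect to all $q_{O,k}$, of finite convex combinations of vector states from $C^{\infty}(H)$. We write $\Sfin$ for the set of these states, with the topology defined by the $q_{O,k}$.
\end{definition}
For example, $\Sfin$ contains each state which agrees on every bounded region with a density matrix whose energy moments are all finite.

\begin{theorem}\label{energy}
In the situation above, let $\mathbf{S}$ be a convex state space with $S_{M_1}=\Sfin$ such that the time-slice axiom holds. Let $\alpha:\A_{M_2}\to\A_{M_1}$ be induced by any chain. Then the states $\omega\in\Sfin$ for which $\omega\circ\alpha$ is a full Reeh-Schlieder state form a dense $G_{\delta}$ in $\Sfin$. In particular $S_{M_2}$ contains full Reeh-Schlieder states.
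\end{theorem}
\begin{proof*}
Let $O_j$ be an increasing sequence of bounded cc-regions which exhausts $M_1$. The $q_{O_j,k}$ define the topology, and $\bigcup_j\A_{O_j}$ is dense in $\A_{M_1}$. It follows that $\Sfin$ is completely metrisable and that $\omega\mapsto\omega(A)$ is continuous for all $A\in\A_{M_1}$.

We first show that the full Reeh-Schlieder states on $M_1$ are dense in $\Sfin$, using the classical argument for vectors of bounded energy (cf.\ \cite{Borchers2}). The finite convex combinations of vector states of bounded energy are dense. Such a combination is given by a vector $\psi=\psi_1\oplus\cdots\oplus\psi_r\in\Hi^r$ with linearly independent components of bounded energy. By irreducibility $\psi$ is cyclic, so it is the GNS-vector. Given a cc-region $O$, let $\phi\in\Hi^r$ be orthogonal to $\pi(\A_O)\psi$, let $U$ be a bounded cc-region with $\overline{U}\subset O$ and let $A_1,\ldots,A_n\in\pi(\A_U)$. The function
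\[
s\mapsto\big\langle\phi,\,e^{is_1H}A_1e^{is_2H}A_2\cdots e^{is_nH}A_ne^{-i(s_1+\cdots+s_n)H}\psi\big\rangle
\]
vanishes near $0\in\RR^n$. In each variable it is the continuous boundary value of a holomorphic function on the upper half-plane, so it vanishes identically. The time translates of $\pi(\A_U)$ act irreducibly on $\Hi$, so $\phi=0$.

Next let $\gamma$ be an automorphism of $\A_{M_1}$ induced by a chain from $M_1$ to itself. By assumption $\omega\mapsto\omega\circ\gamma$ is a bijection of $\Sfin$, and we show that it is continuous. For every bounded $O$ there is a bounded $O'$ with $\gamma(\A_O)\subset\A_{O'}$. Indeed, if $M\subset M'$ is Cauchy, each bounded region of $M'$ lies in $D(U)$ for a bounded cc-region $U$ of $M$, and $\A_{D(U)}=\A_U$ (\cite{Sanders1} lemma 2.7). Now consider the continuous sesquilinear forms $\langle\psi',\pi(\gamma(A))\psi\rangle$ on $C^{\infty}(H)$, for $A\in\A_O$ with $\|A\|_k\le1$. This family is pointwise bounded on the diagonal, because $q_{O,k}$ is finite on $\Sfin$, and hence everywhere by polarisation. The Banach-Steinhaus theorem gives $c$ and $l$ with $\|\gamma(A)\|_l\le c$ for all these $A$. Thus $q_{O,k}(\varphi\circ\gamma)\le c\,q_{O',l}(\varphi)$, as required.

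Now fix a cc-region $O\subset M_2$ and let $\mathcal{G}_O$ be the set of $\omega\in\Sfin$ for which $\omega\circ\alpha$ is a Reeh-Schlieder state for $O$. Let $\alpha'$ be the isomorphism that proposition \ref{deformation} gives for $O$ and put $\gamma:=\alpha'\circ\alpha^{-1}$. If $\omega$ is a full Reeh-Schlieder state on $M_1$, then $\omega\circ\gamma\in\mathcal{G}_O$. By the two previous paragraphs $\mathcal{G}_O$ is dense.

Finally, for each $j$ we choose a countable subset of $\A_{O_j}$ whose image is a strongly dense subset of the unit ball of $\pi(\A_{O_j})$. States in $\Sfin$ are normal on $\pi(\A_{O_j})$, so it suffices to test condition (\ref{criterion}) for $\alpha(\A_O)$ on these countably many elements $C$. The infimum in (\ref{criterion}) is upper semi-continuous in $\omega$, so $\mathcal{G}_O$ is a $G_{\delta}$. We let $O$ run through a countable base and apply Baire's theorem.
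\end{proof*}

\section{States with a microlocal spectrum condition}\label{microsection}

We now turn to unbounded fields on a single spacetime $M$. A \emph{field system} consists of a countable family of Hermitean operator-valued distributions $\Phi^a$ in a Hilbert space $\Hi$ and a unit vector $\Omega$. The fields act on the domain $\D$ obtained by applying polynomials in the smeared fields to $\Omega$, and $\D$ is assumed to be dense. The space $\Hi$ is then separable. For $\mathbf{a}=(a_1,\ldots,a_n)$ and $\psi,\psi'\in\D$ we have the distributions
\[
W^{\mathbf{a}}_{\psi',\psi}(x_1,\ldots,x_n):=\langle\psi',\Phi^{a_1}(x_1)\cdots\Phi^{a_n}(x_n)\psi\rangle.
\]
The wave front set of a scalar or $\Hi$-valued distribution $u$ is defined by the decay of $u(\chi e^{-i\zeta\cdot x})$ in local coordinates (see \cite{Hormander,Strohmaier+}), and $\overline{V^+}$ is the closed cone of future directed causal covectors. For a field $\Phi$ we write $\Phi_2(\cdot)\psi$ for the $\Hi$-valued distribution on $M^2$ with $\Phi_2(f\otimes g)\psi=\Phi(f)\Phi(g)\psi$.

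\begin{definition}\label{scaling}
A field $\Phi$ has a \emph{non-trivial scaling limit} at $p\in M$ if, in some chart centred at $p$, there are numbers $N(\lambda)>0$ and a distribution $w$ on $\RR^4\times\RR^4$, which is not a polynomial, such that
\[
N(\lambda)\,\Phi_2\big(F(\cdot/\lambda)\big)\psi\longrightarrow w(F)\,\psi\qquad(\lambda\downarrow0)
\]
weakly in $\Hi$, for all $F\in C_0^{\infty}(\RR^8)$ and $\psi\in\D$.
\end{definition}
This says that the leading term in the operator product expansion of $\Phi(x)\Phi(y)$ is a multiple of the identity. It is an operator version of the scaling assumption of \cite{Fredenhagen+1}, and it allows anomalous dimensions and logarithmic corrections. We make the following assumptions:
\begin{itemize}
\item[(F1)] For each $\mathbf{a}$, the order of $W^{\mathbf{a}}_{\psi',\psi}$ on a compact set is bounded independently of $\psi,\psi'\in\D$.
\item[(F2)] One of the fields, $\Phi$, satisfies $WF(\Phi(\cdot)\psi)\subset\overline{V^+}$ for all $\psi\in\D$.
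\item[(F3)] Either $\Phi$ has a non-trivial scaling limit at a dense set of points, or its commutator is a scalar distribution which is not smooth on $O\times O$ for any non-empty open set $O$.
\end{itemize}
We also fix any closed cones $\Gamma_{\mathbf{a}}\subset T^*M^n\setminus0$ which contain $WF(W^{\mathbf{a}}_{\psi',\psi})$ for all $\psi,\psi'\in\D$. If $\Omega$ satisfies the microlocal spectrum condition of \cite{Brunetti+2}, then (F2) holds and we may take the closures of the cones used there. This follows from \cite{Hormander} theorem 8.2.12, because those cones are stable under deleting outer arguments with zero covector.

The first lemma produces approximate annihilation and creation operators in every region.

\begin{lemma}\label{modes}
Assume (F2) and (F3) and let $O\subset M$ be open and non-empty. Then there are a compact set $K\subset O$, test functions $f_k,g_k\in C_0^{\infty}(K)$ and numbers $\rho_k\to\infty$ such that for all $m\ge0$ and $\psi\in\D$:
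\begin{enumerate}
\item $\rho_k^{-m}\|g_k\|_{C^m}$ is bounded,
\item $\rho_k^m\Phi(f_k)\psi\to0$,
\item $\Phi(f_k)\Phi(g_k)\psi\to\psi$ weakly.
\end{enumerate}
\end{lemma}
\begin{proof*}
We call a sequence rapidly decreasing if it tends to zero faster than every power of $\rho_k^{-1}$.

Suppose first that the commutator is scalar. Then $\Phi(\cdot)\Omega$ is not smooth on $O$, so there is a $(p,\zeta_0)\in WF(\Phi(\cdot)\Omega)$ with $p\in O$. By (F2) we have $(p,-\zeta_0)\notin\overline{V^+}$. Choose a real $\chi\in C_0^{\infty}(O)$ with $\chi(p)\neq0$, supported in a chart, and a closed conic neighbourhood $Z\subset\RR^4\setminus0$ of $\zeta_0$ such that $\mathrm{supp}\,\chi\times(-Z)$ misses $\overline{V^+}$. There are a number $s$ and $\zeta_k\in Z$ with $\rho_k:=|\zeta_k|\to\infty$ such that $g_k:=\chi e^{-i\zeta_k\cdot x}$ satisfies $\|\Phi(g_k)\Omega\|\ge\rho_k^{-s}$. On the other hand $\Phi(\bar g_k)\psi$ is rapidly decreasing for all $\psi\in\D$, by (F2). For large $k$ we thus have
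\[
c_k:=[\Phi(\bar g_k),\Phi(g_k)]=\|\Phi(g_k)\Omega\|^2-\|\Phi(\bar g_k)\Omega\|^2\ge\tfrac12\rho_k^{-2s}.
\]
With $f_k:=\bar g_k/c_k$ the first two items hold. For the third we use $\Phi(f_k)\Phi(g_k)\psi-\psi=c_k^{-1}\Phi(g_k)\Phi(\bar g_k)\psi$ and
\[
\|\Phi(g_k)\Phi(\bar g_k)\psi\|^2\le\|\Phi(\bar g_k)\psi\|\,\|\Phi(\bar g_k)\Phi(g_k)\Phi(\bar g_k)\psi\|,
\]
where the first factor is rapidly decreasing and the second is polynomially bounded.

Now suppose that $\Phi$ has a non-trivial scaling limit at $p\in O$. After rescaling the chart we may assume that it contains the closed ball $K$ of radius $2$ and that $K\subset O$. Let $\chi\in C_0^{\infty}(K)$ be real and equal to $1$ near $0$. We put $\rho_k:=2^k$, $N_k:=N(2^{-k})$ and $F_k(x):=\chi(x)F(2^kx)$ for Schwartz functions $F$ on $\RR^4$. Applying definition \ref{scaling} to a test function on which $w$ does not vanish and to its dilate by $2$, we see that $N_k/N_{k-1}$ converges. Hence $N_k\le b^jN_{k-j}$ for some $b$ and all $0\le j\le k$.

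We extend the scaling limit to Schwartz functions by a standard dyadic decomposition. Let $P$ be a Schwartz function on $\RR^8$ and $\theta:=\chi\otimes\chi$. Put $P^0:=\theta P$ and $P^j(y):=(\theta(y)-\theta(2y))P(2^jy)$ for $j\ge1$, so that
\[
\theta(x)P(2^kx)=\sum_{j=0}^kP^j(2^{k-j}x).
\]
The $P^j$ are supported in $K\times K$ and their $C^m$-norms decrease faster than every power of $2^{-j}$. By the Banach-Steinhaus theorem there are $c$ and $m$, depending on $\psi$, with $N_k\|\Phi_2(P^j(2^{k-j}\cdot))\psi\|\le c\,b^j\|P^j\|_{C^m}$. We may therefore take the limit $k\to\infty$ term by term. It follows that $w$ is tempered and that
\begin{equation}\label{tempered}
N_k\Phi(F_k)\Phi(F'_k)\psi\longrightarrow w(F\otimes F')\,\psi\quad\mbox{weakly}
\end{equation}
for all Schwartz functions $F,F'$. In particular $(F,F')\mapsto w(\bar F\otimes F')$ is a positive Hermitean form.

Call $F$ negative if $F(x)=\int h(\zeta)e^{-i\zeta\cdot x}d\zeta$ with $h\in C_0^{\infty}(\RR^4\setminus\overline{V^+_p})$. In that case $\Phi(F_k)\psi$ is rapidly decreasing. Indeed, shrinking the support of $\chi$ changes $F_k$ by a rapidly decreasing sequence of test functions, and for small supports we can apply (F2) under the integral over $\zeta$. As $N_k$ is polynomially bounded, negative functions are null vectors of our form.

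Suppose that their complex conjugates were null vectors too. Since $\overline{V^+_p}\cap-\overline{V^+_p}=\{0\}$, every function with Fourier transform in $C_0^{\infty}(\RR^4\setminus0)$ would then be null. By the Cauchy-Schwarz inequality the Fourier transform of $w$ would be supported at the origin, and $w$ would be a polynomial. Hence there is a negative $F$ with $w(F\otimes\bar F)=1$. By (\ref{tempered}) the functions $f_k:=N_kF_k$ and $g_k:=\bar F_k$ have the required properties.
\end{proof*}

The next lemma follows the pattern of the universality criterion of \cite{Gethner+}. We use Banach-Saks averaging to pass from weak convergence to norm convergence.

\begin{lemma}\label{perturb}
Let $K$ be as in lemma \ref{modes}. For all $\xi,v\in\D$, $m\in\NN$ and $\epsilon>0$ there are $f,g\in C_0^{\infty}(K)$ with
\[
\|g\|_{C^m}<\epsilon,\qquad\big\|\Phi(f)\big(\xi+\Phi(g)v\big)-v\big\|<\epsilon.
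\]
\end{lemma}
\begin{proof*}
The vectors $u_k:=\Phi(f_k)\Phi(g_k)v-v$ tend weakly to zero, so $\|u_k\|\le b$ for some $b$. Fix $n\in\NN$ and $\delta>0$. For $j=1,\ldots,n$ we will choose integers $r$ and $k$, depending on $j$, and set $f^j:=\rho_k^rf_k$, $g^j:=\rho_k^{-r}g_k$ and $u^j:=u_k$. We require that
\[
\|g^j\|_{C^m},\quad\|\Phi(f^j)\xi\|,\quad\|\Phi(f^i)\Phi(g^j)v\|,\quad\|\Phi(f^j)\Phi(g^i)v\|,\quad|\langle u^i,u^j\rangle|
\]
are at most $\delta$ for all $i<j$. To achieve this at step $j$ we take $r$ larger than $m$ and larger than the orders on $K$ of the distributions $\Phi(f^i)\Phi(\cdot)v$, $i<j$. By lemma \ref{modes} all five quantities then tend to zero as $k\to\infty$.

With $f:=\frac1n\sum_jf^j$ and $g:=\sum_jg^j$ we have $\|g\|_{C^m}\le n\delta$ and
\[
\Phi(f)\big(\xi+\Phi(g)v\big)-v=\frac1n\sum_j\Phi(f^j)\xi+\frac1n\sum_{i\neq j}\Phi(f^i)\Phi(g^j)v+\frac1n\sum_ju^j.
\]
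The norm of this vector is at most $n\delta+(b^2/n+\delta)^{1/2}$. It remains to take $n$ large and then $\delta$ small.
\end{proof*}

We now define a complete space of vectors which have no singularities outside the cones $\Gamma_{\mathbf{a}}$. Let $\mathcal{E}_{\mathbf{a}}$ be the space of distributions on $M^n$ with wave front set in $\Gamma_{\mathbf{a}}$ whose order, on each set of a fixed compact exhaustion, obeys the bound of (F1). It is a Fr\'echet space for two countable families of seminorms. The first consists of the dual $C^m$-norms on the sets of the exhaustion. The second consists of the seminorms $\sup_{\zeta\in Z}|\zeta|^l|u(\chi e^{-i\zeta\cdot x})|$. Here $(\chi,Z)$ runs through countably many cut-off functions and closed cones such that the sets $\mathrm{supp}\,\chi\times Z$ miss $\Gamma_{\mathbf{a}}$ and the sets $\{\chi\neq0\}\times\mathrm{int}\,Z$ cover its complement.

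We embed $\D$ in $\Hi\times\prod_{\mathbf{a}}\mathcal{E}_{\mathbf{a}}$ by $\psi\mapsto(\psi,(W^{\mathbf{a}}_{\psi,\psi})_{\mathbf{a}})$ and we let $X$ be the closure of the image. It is completely metrisable. For every polynomial $A$ in the smeared fields the function $\psi\mapsto\|A\psi\|$ extends continuously to $X$, and
\[
\|A(\psi-\psi')\|^2\le\|\psi-\psi'\|\,\big(\|A^*A\psi\|+\|A^*A\psi'\|\big).
\]
Hence the first component $\xi$ of a point of $X$ lies in the domain of the closure of every $A$, the vector $A\xi$ depends continuously on that point, and the other components are the $n$-point distributions of $\xi$. We may thus regard $X$ as a set of vectors, all of which satisfy $WF(W^{\mathbf{a}}_{\xi,\xi})\subset\Gamma_{\mathbf{a}}$.

\begin{theorem}\label{micro}
Consider a field system on any spacetime $M$ which satisfies (F1), (F2) and (F3). Then the vectors $\xi\in X$ with
\begin{equation}\label{linearRS}
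\overline{\left\{\Phi(f)\xi\ |\ f\in C_0^{\infty}(O)\right\}}=\Hi\qquad\mbox{for all non-empty open }O\subset M
\end{equation}
form a dense $G_{\delta}$ in $X$. In particular $\Omega$ is a limit of vectors which are cyclic for the fields in every open region and whose $n$-point distributions have their wave front sets in the cones $\Gamma_{\mathbf{a}}$.
\end{theorem}
\begin{proof*}
For $O$ open and non-empty, $v\in\D$ and $n\in\NN$ let $\mathcal{G}_{O,v,n}$ be the set of $\xi\in X$ such that $\|\Phi(f)\xi-v\|<1/n$ for some $f\in C_0^{\infty}(O)$. This set is open. To prove that it is dense it suffices to approximate each $\xi\in\D$.

Let $K\subset O$ be as in lemma \ref{modes}. For fixed $\psi\in\D$ the maps $g\mapsto W^{\mathbf{a}}_{\psi,\Phi(g)v}$ and $g\mapsto W^{\mathbf{a}}_{\Phi(g)v,\psi}$ from $C_0^{\infty}(K)$ to $\mathcal{E}_{\mathbf{a}}$ are continuous by the closed graph theorem. The sesquilinear map $(g',g)\mapsto W^{\mathbf{a}}_{\Phi(g')v,\Phi(g)v}$ is therefore separately continuous, and hence continuous. It follows that $\xi+\Phi(g)v\to\xi$ in $X$ when $g\to0$ in $C_0^{\infty}(K)$. By lemma \ref{perturb}, $\xi$ lies in the closure of $\mathcal{G}_{O,v,n}$.

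We let $O$ run through a countable base and $v$ through a countable subset of $\D$ that is dense in $\Hi$. The intersection of the $\mathcal{G}_{O,v,n}$ is the set defined by (\ref{linearRS}), and Baire's theorem applies.
\end{proof*}
Note that (\ref{linearRS}) is stronger than the Reeh-Schlieder property, since a single field operator takes the place of a polynomial.

\section{The free scalar field}\label{freesection}

It was asked in \cite{Sanders1} how many Hadamard states are Reeh-Schlieder states. We consider the Klein-Gordon field with any mass and curvature coupling. By a Hadamard state we mean a state on the polynomial field algebra, not necessarily quasi-free, whose two-point distribution is of Hadamard form. The Reeh-Schlieder property is defined by condition (\ref{criterion}) for the polynomial algebras.

Hadamard states exist on every spacetime (\cite{Fulling+}). Their two-point distributions differ by smooth functions, their truncated $n$-point distributions are smooth for $n\neq2$, and they are closed under operations from the polynomial algebra (\cite{Sanders2} lemma 2.9, theorem 4.2 and proposition 4.5). Each $n$-point distribution is therefore a finite sum of tensor products of smooth functions and copies of one fixed Hadamard distribution $w_2$. By polarisation (F1) and (F2) hold in the GNS-representation of any Hadamard state, and we can use the same spaces $\mathcal{E}_n$ for all of them, with $\Gamma_2=WF(w_2)$. The canonical commutation relations give (F3). The Hadamard states form a closed subset of $\prod_n\mathcal{E}_n$, and we give them the induced topology, which is completely metrisable.

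\begin{corollary}\label{free}
On every spacetime the full Reeh-Schlieder states form a dense $G_{\delta}$ in the space of all Hadamard states. The complement of this set is dense too.
\end{corollary}
\begin{proof*}
Density follows from theorem \ref{micro}, applied in the GNS-representation of an arbitrary Hadamard state. The set is a $G_{\delta}$, because it suffices to test condition (\ref{criterion}) for a countable base of regions and for monomials $C$ built from a countable dense set of test functions.

Let $\omega$ be a Hadamard state and let $\omega'$ be obtained from it by adding to the field a real, smooth, non-zero solution which vanishes on some cc-region $O$. Then $\omega'\neq\omega$ is a Hadamard state which agrees with $\omega$ on $O$. Suppose that $(1-t)\omega+t\omega'$ satisfied (\ref{criterion}) for some $0<t<1$. Every $C$ could then be approximated by one sequence from $O$ in both states, which gives $\omega(C)=\omega'(C)$, a contradiction. Letting $t\to0$ proves the last statement.
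\end{proof*}
If $\omega$ is quasi-free, the closures of the real smeared fields generate the Weyl operators. The vectors of theorem \ref{micro} are then also cyclic for all local Weyl algebras.

\section{Conclusions}\label{conclusions}

Spacetime deformation does not by itself preserve the full Reeh-Schlieder property, as theorem \ref{counter} shows. It does transport enough information about the local algebras to make that property generic. For state spaces in the sense of \cite{Brunetti+,Sanders1} that are locally quasi-equivalent, this settles the existence problem. In an additive causal theory with the time-slice axiom, one Reeh-Schlieder state on one spacetime yields a dense set of them on every spacetime. Their GNS-vectors are cyclic and separating for all regions with non-empty causal complement, so modular theory applies to all these regions in a single state.

For ultraviolet regular states our results rest on further hypotheses. Theorem \ref{energy} assumes that deformations preserve locally finite energy, which we have not verified in a model. Theorem \ref{micro} assumes (F1) and (F3) besides a spectrum condition. We checked these for the free field, but we have not derived them for general locally covariant fields from the Wightman axioms in Minkowski spacetime. Finally, our arguments do not decide whether a given preferred state has the Reeh-Schlieder property.

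\end{document}
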